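\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Exp}{Exp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Square root singularities and Grauert tubes]{Monge-Amp\`ere manifolds with square root singularities are Grauert tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau\ge0$ be a smooth exhaustion of a Stein manifold of dimension $n\geq2$. Suppose that, outside its zero set, $\tau$ is strictly plurisubharmonic and $\sqrt\tau$ is a plurisubharmonic solution of the homogeneous complex Monge-Amp\`ere equation. Assuming nothing about the zero set, we prove that the manifold is the Grauert tube of a compact real analytic Riemannian manifold. For singular Monge-Amp\`ere spaces of the same type, we show that the soul is a maximal totally real submanifold off a finite set. In particular, the examples of mixed type proposed by Kalka, Patrizio and Spiro are not Monge-Amp\`ere spaces.
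\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems recognize a complex manifold from a smooth, strictly plurisubharmonic exhaustion $\tau\geq0$. If $\log\tau$ solves the homogeneous complex Monge-Amp\`ere equation, then $\{\tau=0\}$ is a point and the manifold is a ball or $\bC^n$ (\cite{St,Bu,Wo}). If $\sqrt\tau$ solves it, then $\{\tau=0\}$ is a compact Riemannian manifold and the complex manifold is its \emph{Grauert tube}, a disc bundle in the tangent bundle with the adapted complex structure (\cite{PW,LS,GS}). In the second case all the data are real analytic (\cite{Le}).

Both theorems require $\tau$ to be a K\"ahler potential \emph{also along its minimal set}. This hypothesis already places that set locally inside a totally real submanifold (\cite{HW}), so it settles in advance much of the shape of the singularity. For logarithmic singularities, relaxing it leads to the large class of manifolds of circular type (\cite{Pa}). For solutions that are bounded below, Duchamp and Kalka \cite{DK} replaced it by two other hypotheses: the minimal set is a smooth submanifold, and the solution is regular and nondegenerate on its normal blow up. They obtained the Grauert tubes of Finsler metrics.

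Kalka, Patrizio and Spiro \cite{KPS} dropped all hypotheses of this kind. In their \emph{Monge-Amp\`ere spaces}, $\tau$ is smooth on a resolution and has to be strictly plurisubharmonic only where it is positive. The minimal set, called the \emph{soul}, is a priori an arbitrary compact set. They proposed to study rigidity and deformations according to the nature of the soul and of the singularity along it. They also proposed a third family of models, with square root singularity and with souls of mixed real and complex type.

In this paper we determine which manifolds with square root singularity this definition allows. Our main result (Theorem \ref{main}) is the following.
\begin{quote}
\emph{Every Monge-Amp\`ere manifold of dimension $n\ge2$ with square root singularity is the Grauert tube of a compact real analytic Riemannian manifold.}
\end{quote}
So the smoothness of the soul, its dimension, its total reality and the nondegeneracy of $dd^c\tau$ along it are all consequences of the equation. Four derivatives of $\tau$ along the soul are enough. This is a global phenomenon of several complex variables: the conclusion is false locally, in dimension one, and for $\tau$ of class $\cC^{1,1}$ (\S\ref{counter}). We also obtain the following.
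\begin{itemize}
\item[a)] For a possibly singular Monge-Amp\`ere space with square root singularity, the soul minus a finite set is a real analytic, totally real $n$-manifold. Its Grauert tube is open and dense in the space.
\item[b)] For a real analytic exhaustion with any type of singularity, the soul is either a point or an $n$-dimensional set with a totally real open part (Theorem \ref{other}).
\item[c)] The manifolds of mixed type in \cite{KPS} carry no Monge-Amp\`ere exhaustion, because their principal orbits are not strongly pseudoconvex (Proposition \ref{mixed}).
\end{itemize}
We do not know whether singular spaces as in a) exist. We exclude them when $\sqrt\tau$ has bounded gradient.

The proof has three steps. An integral estimate shows that almost every gradient line of $\tau$ ends at a point of the soul where $dd^c\tau>0$. Next we attach to the solution a canonical contravariant $2$-tensor $\G$, defined outside the soul, which on a Grauert tube is the inverse of the metric. A rescaling at the end points just found shows that $\G$ is holomorphic. Finally $\G$ extends across the soul by Hartogs' theorem, and its boundedness prevents $dd^c\tau$ from degenerating.

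The foliation we use is that of Bedford and Kalka \cite{BK}, and $\G$ is built from its twist tensor (\cite{BB,Bu}). On a known Grauert tube, continuation of the metric along the leaves was considered in \cite{AB}. Song \cite{So} proved that the metric extends meromorphically to an entire tube and that poles can occur. The description of the leaves by the geodesic flow in imaginary time is close to \cite{HK}.

Section 2 contains the definitions and the facts we need on the foliation. The main theorem is proved in \S3. In \S4 we discuss rigidity, other singularities and counterexamples.

\subsection{Notation}
We put $d^c=i(\bar\p-\p)$ and identify a real tangent vector with its $(1,0)$-part. Local holomorphic coordinates are written $z=\xi+i\eta$. Subscripts on real functions denote derivatives, and repeated indices are summed. The Levi form of $\varphi$ is $L_\varphi(v)=\varphi_{j\bar k}v^j\bar v^k$, and $\tau^{j\bar k}\tau_{l\bar k}=\delta^j_l$. The letter $K$ denotes positive constants.

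We use Hartogs' theorem in the following form (\cite{BS}, Ch.~I). Let $X$ be a connected normal Stein space of dimension at least two, and $S\subset X$ a compact set such that no component of $X\setminus S$ is relatively compact. Then every holomorphic function on $X\setminus S$ extends to $X$.

\section{Monge-Amp\`ere spaces and their foliations}

\begin{definition}[\cite{KPS}]\label{def}
Let $\wt X$ be a connected complex manifold of dimension $n\geq 2$. A $\cC^\infty$ exhaustion $\tau:\wt X\to[0,R^2)$, where $R^2=\sup\tau\le\infty$, is a \emph{Monge-Amp\`ere exhaustion} if on $\{\tau>0\}$:
\begin{itemize}
\item[1)] $dd^c\tau>0$;
\item[2)] $u=f\circ\tau$ satisfies $dd^cu\geq0$ and $(dd^cu)^n=0$, for some smooth $f$ with $f'\neq0$.
\end{itemize}
The Remmert reduction $\pi:\wt X\to X$ is then a \emph{Monge-Amp\`ere space}, and a \emph{Monge-Amp\`ere manifold} if $X$ is smooth. The set $S=\pi(\{\tau=0\})$ is its \emph{soul}. The singularity is \emph{logarithmic} if $f(t)=\log t$, and \emph{of square root type} if $f(t)=\sqrt t$.
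\end{definition}

The space $X$ is normal and Stein. The compact analytic subsets of $\wt X$ of positive dimension lie in $\{\tau=0\}$, and $\pi$ maps their union onto a finite set $P\subset S$. Over $X\setminus P$ the map $\pi$ is biholomorphic, and $P=\emptyset$ if $\wt X$ is Stein. We regard $\tau$ as a continuous function on $X$, smooth on $X\setminus P$, and we put $\Omega=X\setminus S$. We fix a closed embedding $X\subset\bC^N$ with coordinates $y_1,\dots,y_N$, and we write $|\cdot|$ for the Euclidean norm.

Conditions 1) and 2) imply $f'>0$ and $d\tau\ne0$ on $\Omega$. So $S$ is nonempty and $X$ deformation retracts onto each set $\{\tau\leq c\}$, $0<c<R^2$. In particular $S$ is connected.

The models with square root singularity are the following. Let $(M,g)$ be a real analytic Riemannian manifold and $T^RM=\{v\in TM:|v|_g<R\}$. A complex structure on $T^RM$ is \emph{adapted} if $t+is\mapsto s\dot\gamma(t)$ is holomorphic for each unit speed geodesic $\gamma$. It is unique when it exists (\cite{LS}), and $T^RM$ is then the \emph{Grauert tube of radius $R$}. For compact $M$, the function $|v|_g^2$ is a Monge-Amp\`ere exhaustion with square root singularity.

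\subsection{Leaves and rays}
From here to the end of \S3 we assume $u=\sqrt\tau$. The material of this subsection is standard (\cite{BK}; \cite{DK}, \S2). On $\Omega$ we have
\begin{equation}\label{levi}
L_\tau(v)=2uL_u(v)+2|\p u(v)|^2 .
\end{equation}
Hence the kernel of $L_u$ is a line, on which $\p u\neq0$. Put $p=2i\p u$, and let $Z$ be the $(1,0)$-field in this kernel with $p(Z)=1$. Then $Zu=1/2i$ and
\begin{equation}\label{Z}
Z^j=-\frac{i}{2u}\tau^{j\bar k}\tau_{\bar k},\qquad L_\tau(Z)=\frac12,\qquad \tau^{j\bar k}\tau_j\tau_{\bar k}=2\tau .
\end{equation}
The bracket $[Z,\ol Z]$ lies in the kernel of the closed form $dd^cu$. It is annihilated by $p$ and $\bar p$, because $dp=-dd^cu$. So it vanishes, and
\begin{equation}\label{leafhol}
\ol Z(Z^j)=0,\qquad \ol Z(p_j)=2iu_{j\bar k}\ol{Z^k}=0 .
\end{equation}
We call a tensor \emph{leafwise holomorphic} if $\ol Z$ annihilates its components in holomorphic coordinates. Thus $Z$ and $p$ are leafwise holomorphic.

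The real fields $T=Z+\ol Z$ and $JT$ commute, preserve $\theta=d^cu$, and satisfy $Tu=0$ and $(JT)u=1$. Fix $s_0\in(0,R)$ and put $\Sigma=\{u=s_0\}$. The flow $\phi_t$ of $T$ on $\Sigma$ preserves the volume form $\mu=\theta\wedge(d\theta)^{n-1}$. For $x\in\Sigma$ the two flows give a holomorphic map, the \emph{leaf} of $x$,
$$F_x:\{0<\Im w<R\}\to\Omega,\qquad F_x(is_0)=x,\quad F_x'=Z\circ F_x,\quad u\circ F_x=\Im w .$$
It satisfies $F_x(w+t)=F_{\phi_tx}(w)$ for real $t$. The map $(x,s)\mapsto F_x(is)$ is a diffeomorphism $\Sigma\times(0,R)\to\Omega$, which carries $\mu$ to $\theta\wedge(d\theta)^{n-1}$ on each level set. In particular Hartogs' theorem applies to $\Omega$. We call $s\mapsto F_x(is)$ the \emph{ray} of $x$, and say that it \emph{ends at $a$} if it converges to $a$ as $s\to0$.

\section{Monge-Amp\`ere spaces with square root singularity}

\subsection{The main theorem}
\begin{theo}\label{main}
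Let $(X,\tau)$ be a Monge-Amp\`ere space of dimension $n\geq2$ with square root singularity.
\begin{itemize}
\item[i)] $S\setminus P$ is a nonempty, real analytic, totally real submanifold of dimension $n$. Near it, $\tau$ is real analytic and strictly plurisubharmonic. Let $g$ be the metric induced on $S\setminus P$ by $\frac12dd^c\tau$. Then $g^{-1}$ extends holomorphically to the regular part of $X$. The Grauert tube $T^R(S\setminus P)$ exists and is biholomorphic to a dense open subset of $X$, with $\tau$ corresponding to $|v|_g^2$.
\item[ii)] If $X$ is a manifold, then $\tau$ is real analytic and strictly plurisubharmonic on all of $X$. The soul is a compact real analytic Riemannian $n$-manifold, and $(X,\tau)$ is its Grauert tube $(T^RS,|v|^2_g)$.
\item[iii)] If $|du|$ is bounded on $\Omega$ near $P$, then $X$ is a manifold.
\end{itemize}
For all of this, it suffices that $\tau$ be of class $\cC^4$ on $\wt X$ and $\cC^\infty$ on $\{\tau>0\}$.
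\end{theo}

The proof rests on the lemmas of the next four subsections.

\subsubsection{Nondegenerate points of the soul}
At a point of $S\setminus P$ the function $\tau$ has a minimum, so $L_\tau\geq0$ on all of $X\setminus P$. Put
$$S_0=\{a\in S\setminus P: L_\tau \text{ is positive definite at } a\}.$$
This set is open in $S$, but we do not yet know that it is nonempty. By \eqref{Z}, the field $Z$ is bounded near each of its points. The following lemma is essentially known (cf.\ \cite{PW,DK}).

\begin{lem}\label{normal}
At each $a\in S_0$ there are holomorphic coordinates in which $\tau=|\eta|^2+O(|z|^3)$. Near $a$, the soul is a $\cC^3$ submanifold tangent to $\bR^n$.
\end{lem}

\begin{proof}
After a linear change of coordinates, the quadratic part of $\tau$ is $Q=\frac12\sum(|z_j|^2-\lambda_j\Re z_j^2)$ with $\lambda_j\ge0$. The last identity in \eqref{Z} holds on a full neighborhood of $a$, and its quadratic part is $\sum|Q_j|^2=Q$. This gives $\lambda_j=1$, that is $Q=|\eta|^2$.

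Near $a$, the set $M=\{\p\tau/\p\eta=0\}$ is a $\cC^3$ graph over the $\xi$-space, tangent to $\bR^n$, and it contains $S$. The function $h(\xi)=\tau|_M$ is nonnegative and has zero $2$-jet at $0$. Given $\varepsilon>0$, we have $\|D^2h\|\le\varepsilon$ near $0$. Evaluating $h$ at $\xi-\nabla h(\xi)/\varepsilon$ then gives
\begin{equation}\label{glaeser}
|\nabla h|^2\leq2\varepsilon h\qquad\text{near }0 .
\end{equation}
On the other hand $|\nabla\tau|=|\nabla h|$ on $M$, so \eqref{Z} gives $h\le K|\nabla h|^2$. Hence $h=0$ near $0$, and $S=M$ near $a$.
\end{proof}

In these coordinates, the metric $g$ of $S_0$ at $a$ is the standard one of $\bR^n$. We regard its dual $g_a^{-1}=\sum\p_{z_j}\otimes\p_{z_j}$ as a tensor on $T_a^{1,0}X$.

\subsubsection{The end points of the rays}
\begin{lem}\label{ends}
For $\mu$-almost every $x\in\Sigma$, the ray of $x$ ends at a point of $S_0$.
\end{lem}

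\begin{proof}
At a point of $\Omega$, take an $L_u$-orthonormal basis $e_1,\dots,e_{n-1}$ of $\ker p$ and put $h=\sum|e_\nu|^2$. This does not depend on the basis. Let $\beta=dd^c|y|^2$. For constants $c_1,c_2>0$ depending only on $n$,
\begin{align*}
\theta\wedge(d\theta)^{n-2}\wedge\beta&=c_1h\,\theta\wedge(d\theta)^{n-1}\qquad\text{on the level sets of }u,\\
(d\theta)^{n-1}\wedge\beta&=c_2|Z|^2\,du\wedge\theta\wedge(d\theta)^{n-1}.
\end{align*}
Write $h(x,s)$ and $Z(x,s)$ for the values at $F_x(is)$. Stokes' theorem on $\{s<u<s_0\}$ gives
\begin{equation}\label{stokes}
c_1\int_\Sigma h(x,s)\,d\mu+c_2\int_s^{s_0}\!\!\int_\Sigma|Z(x,s')|^2\,d\mu\,ds'=c_1\int_\Sigma h(x,s_0)\,d\mu .
\end{equation}
So both terms on the left are bounded as $s\to0$. This has two consequences. First, there is a sequence $s_k\to0$ along which $\int_\Sigma(4s|Z|^2+h)\,d\mu$ is bounded. By Fatou's lemma,
\begin{equation}\label{fatou}
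\liminf_{s\to0}\big(4s|Z(x,s)|^2+h(x,s)\big)<\infty\qquad\text{for almost every }x .
\end{equation}
Second, $\int_0^{s_0}|Z(x,s)|^2ds<\infty$ for almost every $x$. The ray of such an $x$ has speed $|Z|$, so it ends at a point $a\in S$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{speed}
|F_x(is)-a|^2\le s\int_0^s|Z(x,s')|^2ds'=o(s).
\end{equation}

Suppose that $a\notin S_0\cup P$. In coordinates at $a$, take a constant vector $v\neq0$ in the kernel of $L_\tau$ at $a$. The function $L_\tau(v)$ is of class $\cC^2$, nonnegative, and zero at $a$. So it is $O(|z-a|^2)$, and by \eqref{speed} it is $o(s)$ along the ray. By \eqref{levi}, the vectors $\sqrt2Z$ and $e_\nu/\sqrt{2s}$ form an $L_\tau$-orthonormal basis. Therefore
$$|v|^2\le\Big(2|Z|^2+\frac h{2s}\Big)L_\tau(v),$$
and $4s|Z|^2+h\to\infty$ along the ray. By \eqref{fatou}, this happens only for a null set of $x$.

It remains to consider the rays ending in $P$. Each $F_x$ is a nonconstant holomorphic map to $\bC^N$, bounded on $\{0<\Im w<s_0\}$. By the boundary uniqueness theorem of F.\ and M.\ Riesz,
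\begin{equation}\label{riesz}
\{t\in\bR:\text{the ray of }\phi_tx\text{ ends in }P\}\ \text{ is a null set, for every }x .
\end{equation}
Since $\phi_t$ preserves $\mu$, Fubini's theorem concludes the proof.
\end{proof}

\subsubsection{A canonical holomorphic tensor}
On $\Omega$ we define
\begin{equation}\label{gamma}
D^l=-iu\,\tau^{l\bar k}\frac{\p}{\p\bar z_k},\qquad \G^{jl}=Z^jZ^l+D^l(Z^j),\qquad C^{jlm}=D^m(\G^{jl}).
\end{equation}
The last terms are contractions of $\bar\p Z$ and $\bar\p\G$ with the tensor $D$. So $\G$ and $C$ are globally defined contravariant tensors. The $D^m$ span $T^{0,1}\Omega$, so $C=0$ if and only if $\G$ is holomorphic. By \eqref{Z} we have $p_lD^l=-2iu\ol Z$, and \eqref{leafhol} gives
\begin{equation}\label{eik}
\G^{jl}p_l=Z^j,\qquad \G^{jl}p_jp_l=1 .
\end{equation}

\begin{lem}\label{leafwise}
The tensors $\G$ and $C$ are leafwise holomorphic.
\end{lem}

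\begin{proof}
Let $\alpha$ be a local leafwise holomorphic $(1,0)$-form with $\alpha(Z)=0$, and put $Y_\alpha=\alpha_lD^l$. From \eqref{Z} and \eqref{levi} we get
$$Y_\alpha u=0,\qquad Y_\alpha(p_j)=\alpha_j .$$
So the $(0,1)$-field $[\ol Z,Y_\alpha]$ annihilates each $p_j$, which makes it a multiple of $\ol Z$. It also annihilates $u$, because $\ol Zu$ is constant. Hence it is zero, and $Y_\alpha$ preserves the class of leafwise holomorphic functions.

Where $Z^1\ne0$, say, the forms $dz_\nu-(Z^\nu/Z^1)dz_1$, $\nu\geq2$, are of this kind. Together with $p$ they form a leafwise holomorphic coframe. The contractions $\G^{jl}p_l=Z^j$ and $\G^{jl}\alpha_l=Y_\alpha(Z^j)$ are leafwise holomorphic, hence so is $\G$. The same then holds for $C^{jlm}p_m=-2iu\ol Z(\G^{jl})=0$ and $C^{jlm}\alpha_m=Y_\alpha(\G^{jl})$, hence for $C$.
\end{proof}

\begin{lem}\label{limits}
If $z\in\Omega$ tends to $a\in S_0$, then $\G(z)\to g_a^{-1}$ and $C(z)\to0$.
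\end{lem}

\begin{proof}
Use the coordinates of Lemma \ref{normal}. Let $z_k\to a$, let $a_k$ be a point of $S$ nearest to $z_k$, and put $r_k=|z_k-a_k|$. The functions
$$\tau_{(k)}(\zeta)=r_k^{-2}\,\tau(a_k+r_k\zeta)$$
converge to $|\Im\zeta|^2$ in $\cC^4$ on compact sets. Along a subsequence, $(z_k-a_k)/r_k$ converges to $iv$ for a unit vector $v\in\bR^n$.

By \eqref{Z} and \eqref{gamma}, the components of $Z$, $\G$ and $C$ are unchanged by this rescaling. They depend continuously on the $4$-jet of $\tau$ wherever $\tau>0$ and $L_\tau>0$. So their limits are the values at $iv$ for the model $\tau=|\eta|^2$. In the model $Z^j=\eta_j/|\eta|$, and $D^l$ acts on functions of $\eta$ as $|\eta|\,\p/\p\eta_l$. Thus $\G^{jl}=\delta^{jl}$ and $C=0$.
\end{proof}

\begin{prop}\label{hol}
The tensor $\G$ extends to a symmetric holomorphic tensor on the regular part of $X$, equal to $g^{-1}$ on $S_0$. The functions $A^{ij}=\G(dy_i,dy_j)$ extend holomorphically to $X$.
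\end{prop}

\begin{proof}
Suppose that the ray of $x$ ends at $a\in S_0$. Since $Z$ is bounded near $a$, the leaf $F_x$ is Lipschitz on a small upper half disc centered at $0$ and maps it into a coordinate ball at $a$. It extends continuously to the diameter, which it maps into $S_0$. The components of $C\circ F_x$ are holomorphic on the half disc by Lemma \ref{leafwise}, and they tend to zero at the diameter by Lemma \ref{limits}. So they vanish, and $C\circ F_x=0$ on the whole strip by analytic continuation.

By Lemma \ref{ends}, $C$ vanishes on a dense subset of $\Omega$, hence on $\Omega$. So $\G$ is holomorphic on $\Omega$, and the $A^{ij}$ extend to $X$ by Hartogs' theorem. If $\varphi\in\mathcal O(\bC^N)$ vanishes on $X$, then $A^{ij}\p\varphi/\p y_i$ and $A^{ij}\p\varphi/\p y_j$ vanish on $\Omega$, hence on $X$. So the tensor with components $A^{ij}$ is tangent to $X$ at all regular points. It equals $g^{-1}$ on $S_0$ by Lemma \ref{limits}. It is symmetric because $S_0$ is a nonempty totally real $n$-manifold, hence a set of uniqueness.
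\end{proof}

\subsubsection{Leaves through the exceptional points}
The next lemma is needed only for ii), and only when $\wt X\neq X$.

\begin{lem}\label{funnel}
Suppose that $X$ is a manifold. For almost every $x\in\Sigma$, none of the rays of the points $\phi_tx$, $t\in\bR$, ends in $P$.
\end{lem}

\begin{proof}
Take coordinates $z$ centered at $a\in P$. Since $\tau\ge0$ is of class $\cC^2$ on $\wt X$, the argument for \eqref{glaeser} shows that $u$ is locally Lipschitz on $\wt X$. Near $\pi^{-1}(a)$, the Jacobian of $\pi$ vanishes only on $\pi^{-1}(a)$. By the Nullstellensatz it is bounded below in modulus by a constant times $|z\circ\pi|^m$, for some $m$. So $|p|\leq K|z|^{-m}$, and $|Z|\le K|z|^{-m}$ by \eqref{eik} and Proposition \ref{hol}. If the ray of $\phi_{t_0}x$ ends at $a$, integration gives
\begin{equation}\label{holder}
|z(F_x(w))|^{m+1}\leq K|w-t_0|\qquad\text{for $w$ near $t_0$}.
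\end{equation}

For large $k$, put $\psi_k=\max\{-2,\min\{-1,k^{-1}\log|z|\}\}$ near $a$, and $\psi_k=-1$ elsewhere. The function $u$ is continuous and plurisubharmonic on $X$, with $u(a)=0$. The Chern--Levine--Nirenberg inequality (\cite{De}, Ch.~III), rescaled, gives
$$r^{-2}\int_{|z|<r}dd^c|z|^2\wedge(dd^cu)^{n-1}\le K\sup_{|z|<2r}u^{n-1}\longrightarrow0\qquad(r\to0).$$
The support of $d\psi_k$ is covered by $O(k)$ dyadic shells, and $|d\psi_k|\le K/(k|z|)$ there. Summing over the shells we find
$$\int_\Omega d\psi_k\wedge d^c\psi_k\wedge(dd^cu)^{n-1}=o(1/k).$$
The integrand is a constant times $|Z\psi_k|^2du\wedge\theta\wedge(d\theta)^{n-1}$. Fix $\ell>0$, and let $I_k(x)$ be the Dirichlet integral of $\psi_k\circ F_x$ over $\{|\Re w|<\ell+1,\ 0<\Im w<s_0\}$. By the invariance of $\mu$ we get $\int_\Sigma kI_k\,d\mu\to0$. So $\liminf kI_k(x)=0$ for almost every $x$.

Now suppose that the ray of $\phi_{t_0}x$ ends at $a$, with $|t_0|\le\ell$. Put $\kappa=2m+3$, fix $0<\delta<\min\{1,s_0\}$, and consider the sector $\pi/4\le\arg(w-t_0)\le3\pi/4$. For large $k$, the function $\psi_k\circ F_x$ equals $-1$ on the arc $|w-t_0|=\delta$ of this sector. By \eqref{holder} it equals $-2$ on the arc $|w-t_0|=e^{-\kappa k}$. The Cauchy--Schwarz inequality along the radii gives $I_k(x)\geq\pi/(2\kappa k)$. So these $x$ form a null set. Since $\ell$ is arbitrary and $P$ is finite, the lemma follows.
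\end{proof}

\subsubsection{Proof of Theorem \ref{main}}
We prove i) in four steps.

\smallskip
\noindent\emph{Step 1: $S_0$ is closed in $X\setminus P$.}
Let $a_k\in S_0$ converge to $a\in X\setminus P$, and take coordinates at $a$. Let $E_k$ be the complex $n\times n$ matrix whose columns are a $g$-orthonormal basis of $T_{a_k}S$. By Lemma \ref{normal} and Proposition \ref{hol}, at $a_k$ we have
$$L_\tau(v)=\tfrac12|E_k^{-1}v|^2,\qquad \G=E_k\,{}^tE_k .$$
Since $\tau$ is of class $\cC^2$, the matrices $E_k^{-1}$ are bounded. Since $\G$ is holomorphic at $a$, the matrices ${}^tE_k=E_k^{-1}\G(a_k)$ are bounded too. So $L_\tau$ is uniformly positive at the points $a_k$, and $a\in S_0$.

\smallskip
\noindent\emph{Step 2: $S\setminus P=S_0$.}
Let $a\in S\setminus P$ lie in the closure of $\Omega$. Near $a$ the form $p$ is bounded, by the argument for \eqref{glaeser}, and hence so is $Z=\G p$. By Lemma \ref{ends} there are points $z_k\to a$ on rays that end in $S_0$. These rays end within distance $Ku(z_k)$ of $z_k$. So $a$ is in the closure of $S_0$, and $a\in S_0$ by Step 1.

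It follows that the interior of $S$ in $X\setminus P$ has its boundary in $S_0$. But $S$ has no interior points near $S_0$, so this boundary is empty. Since $X\setminus P$ is connected, the interior is empty, and $S\setminus P=S_0$.

Note that every ray now has an end point. Indeed, a ray that accumulates at a point of $S_0$ converges to it, because $Z$ is bounded nearby. Any other ray has a connected set of accumulation points contained in $P$.

\smallskip
\noindent\emph{Step 3: the leaves are complex geodesics.}
Consider the holomorphic Hamiltonian $H(z,\zeta)=\frac12\G^{jl}(z)\zeta_j\zeta_l$ on the cotangent bundle. Differentiate the second identity in \eqref{eik} with respect to $z_m$, and use $\p p_j/\p z_m=\p p_m/\p z_j$. Together with the first identity, this gives
$$Z(z_j)=\frac{\p H}{\p\zeta_j}(z,p),\qquad Z(p_m)=-\frac{\p H}{\p z_m}(z,p).$$
So $(F_x,p\circ F_x)$ is a holomorphic trajectory of $H$. Near $S_0$ the tensor $\G$ is nondegenerate, and the leaves are geodesics of the holomorphic metric $\G^{-1}$. Let $\Exp$ be the exponential map of this metric.

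Fix $b\in S_0$ and a unit vector $v\in T_bS$. In the coordinates of Lemma \ref{normal} at $b$, put $z_k=b+iv/k$. Rescaling at $b$ as in Lemma \ref{limits} shows that $Z(z_k)\to v$. Hence, on an upper half disc of fixed radius, the leaf through $z_k$ is $w\mapsto\Exp_{z_k}\big((w-iu(z_k))Z(z_k)\big)$. In the limit we find that $w\mapsto\Exp_b(wv)$ agrees there with a leaf, which we denote by $G_v$. In particular
\begin{equation}\label{exp}
u(\Exp_b(wv))=\Im w\qquad\text{for small $w$ with }\Im w\ge0 .
\end{equation}
For real $w$, this says that $\Exp_b$ maps a neighborhood of $0\in T_bS$ into $S$. The image is a real analytic $n$-manifold, so it is a neighborhood of $b$ in $S$. Thus $S_0$ and $g$ are real analytic, and the curves $t\mapsto\Exp_b(tv)$ are the geodesics of $g$.

\smallskip
\noindent\emph{Step 4: the tube.}
Define $\Psi:T^RS_0\to X\setminus P$ as the identity on the zero section, and by $\Psi(sv)=G_v(is)$ for unit $v$ and $0<s<R$. Then $\tau(\Psi(v))=|v|_g^2$. The map $\Psi$ is real analytic, since it is the projection of the flow of $H$ at time $i$.

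Near the zero section $\Psi(v)=\Exp(iv)$, which is a local diffeomorphism. Since $\Psi$ carries the unit radial field to $JT$, it is a local diffeomorphism everywhere. It is injective, because a ray determines its end point and its velocity there. Its image consists of $S_0$ and of the rays that end in $S_0$, so it is open and dense by Lemma \ref{ends}. It also follows that $\tau$ is real analytic on this image.

If $\gamma$ is a unit speed geodesic, then $t+is\mapsto\Psi(s\dot\gamma(t))$ is the complexification of $\gamma$ for small $|s|$, and it continues as a leaf on each side. So it is holomorphic, and the complex structure pulled back by $\Psi$ is adapted. This proves i). If $P=\emptyset$, all rays end in $S_0=S$ and $\Psi$ is onto, which proves ii) in that case.

\smallskip
We now prove ii) in general. It suffices to show that $\tau$ is real analytic and strictly plurisubharmonic near each $a\in P$, for then we may replace $\wt X$ by $X$.

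Let $\Sigma'\subset\Sigma$ be the open set of points whose rays end in $S_0$. Through $\Psi$ it is a sphere bundle of $S_0$, and $T$ corresponds to the generator of the unit speed geodesic flow. Let $\iota:\Sigma'\to\Sigma'$ correspond to $v\mapsto-v$. If the whole orbit of $x$ lies in $\Sigma'$, then $\phi_t\iota\phi_tx=\iota x$ for all $t$. Such points are dense by Lemma \ref{funnel}. By \eqref{riesz}, the open sets $\phi_{-t}(\Sigma')$ cover $\Sigma$. So the maps $\phi_t\iota\phi_t$ glue to a smooth involution of $\Sigma$, again denoted by $\iota$.

Define $\sigma:\Omega\to\Omega$ by $\sigma(F_x(is))=F_{\iota x}(is)$. On the image of $\Psi$ it is the real analytic map $\Psi(v)\mapsto\Psi(-v)$. Near $S_0$ this is the complex conjugation that fixes $S_0$. So $\sigma$ is antiholomorphic on the image of $\Psi$, and by density on $\Omega$. By Hartogs' theorem it extends to an antiholomorphic involution of $X$.

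The fixed set $M$ of $\sigma$ is a real analytic, totally real $n$-manifold, and $S_0$ is open and closed in $M\setminus P$. As $S$ is connected, $a$ lies in the closure of $S_0$, hence in $M$. Since $n\geq2$, small punctured balls about $a$ in $M$ are connected. Therefore $S=M$ near $a$.

Choose coordinates at $a$ in which $S=\bR^n$. For real $\xi$ near $a$ and a real unit vector $e$, the subharmonic function $w\mapsto u(\xi+we)$ is uniformly bounded on a fixed disc and vanishes for real $w$. Comparison with harmonic measure on the two half discs gives
\begin{equation}\label{upper}
u\leq K|\eta|\qquad\text{near }a .
\end{equation}
So $g$ is bounded above on $S_0$ near $a$. The real symmetric matrix $\G=g^{-1}$ is then bounded below, and so it is positive definite at $a$ as well. Thus $\Exp$ is defined near $a$. By analytic continuation in $w$, \eqref{exp} holds on a half disc of fixed radius for all $b\in S_0$ near $a$, and by continuity for $b=a$. Hence $\tau(\Exp_b(iv))=|v|_g^2$, where $(b,v)\mapsto\Exp_b(iv)$ is a real analytic diffeomorphism onto a neighborhood of $a$. So $\tau$ is real analytic and strictly plurisubharmonic near $a$, and ii) follows.

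\smallskip
Finally we prove iii). On $\Omega$, near $a\in P$, we can write $p=c_i\,dy_i$ with bounded coefficients. Then $A^{ij}c_ic_j=1$ by \eqref{eik}. Since $\Omega$ is dense, $A^{ij}(a)\neq0$ for some $i,j$. For this $i$, the holomorphic vector field $A^{ij}\p/\p y_j$ is tangent to $X$ and does not vanish at $a$. Its local flow preserves the singular set of $X$, which is finite. So $a$ is a regular point. \qed

\section{Rigidity versus flexibility of souls}

By Theorem \ref{main} and the uniqueness of adapted complex structures, a Monge-Amp\`ere manifold with square root singularity is determined by $R$ and by the isometry class of its soul. Every isometry between two such souls extends to a biholomorphism that preserves the exhaustions, provided the radii agree. So the known rigidity of Grauert tubes holds for the whole class. We now turn to the other singularities allowed by Definition \ref{def}.

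\subsection{Souls for other singularities}
The topological argument in the next proof is the one used in \cite{DK} for smooth souls.

\begin{theo}\label{other}
Let $(X,\tau)$ be a Monge-Amp\`ere space of dimension $n\geq2$.
\begin{itemize}
\item[i)] If the singularity is logarithmic, then $S$ is a point.
\item[ii)] If $\tau$ is real analytic on $\wt X$ and $u$ is unbounded below, then $S$ is a point.
\item[iii)] If $\tau$ is real analytic on $\wt X$ and $u$ is bounded below, then $S$ has dimension $n$, and some nonempty open subset of $S$ is a totally real $n$-manifold. Moreover, as $t\to0$, the function $f(t)-f(0^+)$ is comparable to $t^{1/2k}$ for some integer $k\geq1$.
\end{itemize}
\end{theo}

\begin{proof}
i) The function $\log\tau$ is plurisubharmonic on $\wt X$. Near a zero $a$ of $\tau$ we have $\tau\leq K|z-a|^2$. So $\{\tau=0\}$ is the set where the Lelong number of $\log\tau$ is at least $2$, and it is analytic by Siu's theorem \cite{Si}. Its image $S$ is a compact connected analytic subset of a Stein space, hence a point.

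ii) The set $S=\{u=-\infty\}$ is compact and subanalytic. Let $a$ be a maximum point of $|y|^2$ on $S$. If $a$ is not isolated, the curve selection lemma gives a nonconstant real analytic arc $\gamma$ with $\gamma(0)=a$ and $\gamma([0,\varepsilon))\subset S$. Its complexification is a holomorphic disc in $X$. On this disc $u=-\infty$ along a segment, hence identically. So the disc lies in $S$ and $|y|^2$ has an interior maximum on it, which is impossible. Thus $a$ is isolated, and $S=\{a\}$.

iii) Normalize $f(0^+)=0$, so that $u$ is continuous and plurisubharmonic on $\wt X$. The set $S$ is triangulable, and it is the intersection of the deformation retracts $\{\tau\le c\}$ of $X$. So it has the cohomology of $X$, which vanishes in degrees above $n$ (\cite{Ha}). The real analytic set $S\setminus P$ carries a nonzero fundamental class mod $2$ (\cite{BH}), which lies in the top homology of the pair $(S,P)$. Hence $\dim S\leq n$.

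Stratify $S\setminus P$ by real analytic submanifolds. If no $n$-dimensional stratum is totally real at some point, then all strata are pluripolar, and so is $\{\tau=0\}\subset\wt X$. The measure $(dd^cu)^n$ does not charge pluripolar sets (\cite{BT}), so it would vanish. But its mass is $\int_{\{u=s\}}d^cu\wedge(dd^cu)^{n-1}>0$, by Stokes' theorem. So there are coordinates on a ball $\{|z|\le r\}$ in which $S=\bR^n$.

The estimate \eqref{upper} holds near the center. For a lower bound, consider the pluriharmonic function $h=r\eta_1-|\xi|^2+|\eta|^2$. It is nonpositive on $\bR^n$, and on the part of $\{|z|=r\}$ where $|\eta|\le r/2$. On the rest of this sphere $u$ has a positive minimum. The comparison principle on the complement of $S$ gives $u\geq\varepsilon h$ in the ball, for some $\varepsilon>0$. So $u(is,0,\dots,0)$ is comparable to $s$ for small $s>0$. On the same line, the nonnegative analytic function $\tau$ is comparable to $s^{2k}$ for some $k\geq1$. This proves the claim on $f$.
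\end{proof}

\subsection{The almost homogeneous manifolds of mixed type}
The manifolds $M_o$ of mixed type in \cite{KPS}, \S3.2.3, are homogeneous bundles over a flag manifold of a compact group $G$. The base has complex dimension $m\geq1$, and the fiber is the entire Grauert tube of $S^k$ or $\bR P^k$, with $k\ge2$. Thus $n=m+k$. All $G$-orbits in $M_o$ are real hypersurfaces except one, $S'$, which meets each fiber in its zero section. It has real dimension $2m+k>n$.

In \cite{KPS}, Thm.~3.2, $S'$ is asserted to be the zero set of a Monge-Amp\`ere exhaustion with square root singularity. This is incompatible with Theorem \ref{main}. The following direct argument locates the error, which is the claim that the principal orbits are strongly pseudoconvex. It does not concern the other two families in \cite{KPS}.

\begin{prop}\label{mixed}
No principal orbit in $M_o$ has definite Levi form, and $M_o$ has no exhaustion that is strictly plurisubharmonic outside a compact set.
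\end{prop}

\begin{proof}
A principal orbit bounds an invariant tubular neighborhood $U$ of $S'$, which meets each fiber in a strongly pseudoconvex domain of dimension $k\ge2$. If the Levi form of the orbit is definite, then $U$ is strongly pseudoconvex. So if either claim fails, there is an invariant $1$-convex open set, $U$ or $M_o$, that deformation retracts onto $S'$.

Its exceptional set is compact, analytic and $G$-invariant. It cannot contain a real hypersurface, and $S'$ is not complex, so it is empty. The open set is therefore Stein. But $H_{2m+k}(S';\bZ_2)\neq0$ and $2m+k>n$, which contradicts \cite{Ha}.
\end{proof}

\subsection{Counterexamples}\label{counter}
The following examples show the role of each hypothesis.
\begin{itemize}
\item[a)] \emph{Dimension.} On $\bC\setminus\{\pm1\}$, the real analytic exhaustion $\tau=(\log|\zeta^2-1|)^2$ satisfies all the other hypotheses of Theorem \ref{main}. Its soul is a lemniscate with a node.
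\item[b)] \emph{Strict plurisubharmonicity outside the soul.} On $(\bC\setminus\{\pm1\})\times(\bC^*)^{n-1}$, take $\tau=(\log|\zeta^2-1|)^2+\sum(\log|z_j|)^2$. It satisfies all the hypotheses except that $dd^c\tau$ degenerates along $\{\zeta=0\}$. Its soul is singular.
\item[c)] \emph{Regularity.} On $\bC^n$, the function $\tau=(\log^+|z|)^2$ is of class $\cC^{1,1}$, and its soul is the closed unit ball. With $\chi(s)=\int_0^se^{-1/t}dt$, the function $\chi(\log^+|z|)$ is a $\cC^\infty$ Monge-Amp\`ere exhaustion with the same soul. So real analyticity cannot be omitted from Theorem \ref{other} iii).
\item[d)] \emph{Exhaustion.} On $\{\eta_2>0\}\subset\bC^2$, the real analytic function $\tau=\eta_1^4/\eta_2^2$ satisfies 1) and 2) of Definition \ref{def} with $f(t)=\sqrt t$. Its zero set is a real hypersurface. So there is no local version of Theorem \ref{main}.
\item[e)] \emph{Singular points.} The function $\sum(\log|z_j|)^2$ descends to the quotient of $(\bC^*)^n$ by $z\mapsto z^{-1}$. It satisfies all the hypotheses away from the $2^n$ singular points, which lie on the soul. It is not smooth on any resolution, since its square root grows like $|t|^{1/2}$ along suitable holomorphic arcs through those points.
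\end{itemize}
Two questions remain open. The first is whether $\cC^4$ can be lowered to $\cC^2$ in Theorem \ref{main}. The second is whether smoothness of $\tau$ on $\wt X$ always excludes singular points such as those in e).

\begin{thebibliography}{KPS}
\bibitem[AB]{AB} R. Aguilar and D. Burns, \emph{On the algebraicization of certain Stein manifolds}, arXiv:math/0010287.
\bibitem[BB]{BB} E. Bedford and D. Burns, \emph{Holomorphic mapping of annuli in $\bC^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa \textbf{6} (1979), 381--414.
\bibitem[BH]{BH} A. Borel and A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France \textbf{89} (1961), 461--513.
\bibitem[BK]{BK} E. Bedford and M. Kalka, \emph{Foliations and complex Monge-Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{30} (1977), 543--571.
\bibitem[BS]{BS} C. B\u anic\u a and O. St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.
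\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.
\bibitem[Bu]{Bu} D. Burns, \emph{Curvatures of Monge-Amp\`ere foliations and parabolic manifolds}, Ann. of Math. \textbf{115} (1982), 349--373.
\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem[DK]{DK} T. Duchamp and M. Kalka, \emph{Singular Monge-Amp\`ere foliations}, Math. Ann. \textbf{325} (2003), 187--209.
\bibitem[GS]{GS} V. Guillemin and M. Stenzel, \emph{Grauert tubes and the homogeneous Monge-Amp\`ere equation}, J. Differential Geom. \textbf{34} (1991), 561--570.
\bibitem[Ha]{Ha} H. Hamm, \emph{Zum Homotopietyp Steinscher R\"aume}, J. Reine Angew. Math. \textbf{338} (1983), 121--135.
\bibitem[HK]{HK} B. Hall and W. Kirwin, \emph{Adapted complex structures and the geodesic flow}, Math. Ann. \textbf{350} (2011), 455--474.
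\bibitem[HW]{HW} F. R. Harvey and R. O. Wells, \emph{Zero sets of non-negative strictly plurisubharmonic functions}, Math. Ann. \textbf{201} (1973), 165--170.
\bibitem[KPS]{KPS} M. Kalka, G. Patrizio and A. Spiro, \emph{Monge-Amp\`ere exhaustions of almost homogeneous manifolds}, arXiv:1706.01045.
\bibitem[Le]{Le} L. Lempert, \emph{Complex structures on the tangent bundle of Riemannian manifolds}, in: Complex analysis and geometry, Plenum, 1993, 235--251.
\bibitem[LS]{LS} L. Lempert and R. Sz\H oke, \emph{Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. \textbf{290} (1991), 689--712.
\bibitem[Pa]{Pa} G. Patrizio, \emph{A characterization of complex manifolds biholomorphic to a circular domain}, Math. Z. \textbf{189} (1985), 343--363.
\bibitem[PW]{PW} G. Patrizio and P.-M. Wong, \emph{Stein manifolds with compact symmetric center}, Math. Ann. \textbf{289} (1991), 355--382.
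\bibitem[Si]{Si} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.
\bibitem[So]{So} K. Song, \emph{Revised Demailly's affineness criterion and algebraization of entire Grauert tubes}, arXiv:2605.05582.
\bibitem[St]{St} W. Stoll, \emph{The characterization of strictly parabolic manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{7} (1980), 87--154.
\bibitem[Wo]{Wo} P.-M. Wong, \emph{Geometry of the complex homogeneous Monge-Amp\`ere equation}, Invent. Math. \textbf{67} (1982), 261--274.
\end{thebibliography}

\end{document}
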